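\documentclass[reqno]{amsart}
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Es}{E^{s}}
\newcommand{\Eu}{E^{u}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tg}{\widetilde\gamma}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Klingenberg's theorem]{A short proof of Klingenberg's theorem\\ on Anosov geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Klingenberg, a closed Riemannian manifold with Anosov geodesic flow has no conjugate points, no contractible closed geodesics, and exactly one closed geodesic in each non-trivial free homotopy class. The known proofs go through Morse theory on the loop space, or through a study of the intersections of the stable bundle with the vertical one. We give a short proof that needs neither. Its main step is the integration of one matrix inequality over the unit tangent bundle.
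\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n+1\geq2$, with unit tangent bundle $p:SM\to M$, geodesic flow $\phi_t$, and geodesic vector field $X$. One calls $(M,g)$ an \emph{Anosov Riemannian manifold} if there are a $d\phi_t$-invariant splitting $T(SM)=\Es\oplus\Eu\oplus\R X$ and a constant $c\geq1$ such that
\begin{align}\label{e:Anosov}
\|d\phi_t|_{\Es}\|\leq ce^{-t/c},
\qquad
\|d\phi_{-t}|_{\Eu}\|\leq ce^{-t/c},
\qquad\forall t\geq0.
\end{align}
The basic examples are the manifolds of negative sectional curvature \cite{Ano67}. Although the Anosov condition allows for some positive curvature, it retains the following features of these examples \cite{Kli74}. Here, a closed geodesic is a non-constant geodesic $\gamma:\R/\Z\to M$, identified with its translates $\gamma(\tau+\cdot)$, and homotopies of loops are free.

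\begin{MainThm}[Klingenberg]\label{mt:Klingenberg}
Every Anosov Riemannian manifold has the following properties.
\begin{enumerate}[$(i)$]
\setlength{\itemsep}{3pt}
\item All its closed geodesics are non-contractible.
\item It has exactly one closed geodesic in each homotopy class of non-contractible loops.
\item It is without conjugate points.
\end{enumerate}
\end{MainThm}

There are two established routes to this theorem. Klingenberg's goes through the Morse theory of the energy on the free loop space. His argument had gaps, which Assouline and Mazzucchelli \cite{AM26} recently filled by means of $S^1$-equivariant homology. The second route studies the locus where $\Es$ meets the vertical bundle $V=\ker(dp)$. Anosov \cite{Ano85} derived from the presence of conjugate points a closed immersed hypersurface transverse to the flow, and excluded it by Stokes' theorem (see the account in \cite{AM26}). Ma\~n\'e \cite{Man87} counted the intersections with $V$ along orbits by means of the Maslov index, and combined the fact that they all have the same sign with the recurrence of the flow. His proof, presented in \cite[Ch.~2]{Pat99}, applies to any continuous invariant Lagrangian bundle. Contreras, Gambaudo, Iturriaga, and Paternain \cite{CGIP03} developed this approach in terms of the asymptotic Maslov index of invariant measures.

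In this article we obtain Theorem~\ref{mt:Klingenberg} from a direct estimate. If the metric is scaled so that the sectional curvature is at least $-1$, we show that all stable and all unstable Jacobi fields satisfy
\begin{align}\label{e:main}
|J'|\leq|J|.
\end{align}
The idea is best seen on an oriented surface of curvature $K\geq-1$. Writing a stable Jacobi field as $J=r\sin\theta$, $J'=r\cos\theta$ defines an angle $\theta:SM\to\R/\pi\Z$, and the Jacobi equation gives
\[
X\theta=\cos^2\theta+K\sin^2\theta\geq\cos2\theta.
\]
Suppose for the sake of this outline that $\theta$ is smooth. Every closed 1-form has zero average on $X$, and hence so does $\psi(\theta)\,d\theta$ for every continuous weight $\psi$. With $\psi(\theta)=\max\{\cos2\theta,0\}$, we get $0=\int\psi(\theta)X\theta\geq\int\psi(\theta)^2$. Thus $\cos2\theta\leq0$ everywhere, which is \eqref{e:main}. In the actual proof, $e^{2i\theta}$ becomes a unitary matrix $W$, which is only differentiated along the flow. The three assertions of the theorem then follow from \eqref{e:main} by two short computations with Jacobi fields.

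The argument is closest to the second route, and shares with it the use of Stokes' theorem: the second identity of Lemma~\ref{l:average} is the classical vanishing of Schwartzman's asymptotic cycle \cite{Sch57} for the Liouville measure. Integrating a Riccati equation over $SM$ is an idea of Hopf \cite{Hop48} and Green \cite{Gre58}, for whom the absence of conjugate points was the hypothesis. The matrix $W$ and its differential equation come from oscillation theory \cite{Atk64,BM15,SBU20}, and the winding of $\det W$ is Arnold's description of the Maslov class \cite{Arn67}. The inequality \eqref{e:main} is itself known, as a consequence of Ma\~n\'e's theorem and of Riccati comparison \cite[Lemma~2.8]{Ebe73}, and the Jacobi field computations in the last section are of a standard kind.

What appears to be new is the use of a weight, that is, of the traces of all the powers of $W$ alongside its determinant. The weight makes the integrand pointwise non-negative, and so the conclusion holds at every point of $SM$ at once. No intersection with $V$ has to be located, counted, or shown to persist under perturbation. Accordingly, we need no Maslov cycle, transverse hypersurface, or index theorem, and no recurrence, ergodic theorem, closing lemma, or stable manifolds. The uniqueness in (ii) is also proved without Morse theory.

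\subsection{Organization of the paper}
Section~\ref{s:preliminaries} fixes the notation, states the two textbook theorems on geodesics that we use, and proves two standard lemmas. Section~\ref{s:Lagrangian} contains the proof of \eqref{e:main}, and Section~\ref{s:Anosov} deduces Theorem~\ref{mt:Klingenberg}.

\section{Preliminaries}\label{s:preliminaries}

\subsection{The geodesic flow}
We refer to \cite[Ch.~1]{Pat99} for the facts in this subsection. The contact form $\lambda_v=\langle v,dp(v)\,\cdot\,\rangle$ on $SM$ satisfies $\lambda(X)=1$ and $d\lambda(X,\cdot)=0$. Hence the geodesic flow preserves $\lambda$, the distribution $\Xi=\ker\lambda$, and the Liouville volume form $\mu=\lambda\wedge(d\lambda)^n$, with which we orient $SM$.

For $v\in SM$, let $N_v\subset T_{p(v)}M$ be the orthogonal complement of $v$, and $R_v$ the symmetric endomorphism $x\mapsto R(x,v)v$ of $N_v$ given by the curvature tensor. A \emph{normal Jacobi field} along the geodesic $t\mapsto p(\phi_t(v))$ is a solution $J(t)\in N_{\phi_t(v)}$ of
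\[
J''+RJ=0.
\]
Along a geodesic we always work in a parallel orthonormal frame of $N$, so that $J(t)\in\R^n$ and $R(t)$ is a symmetric matrix. The Levi-Civita connection identifies $\Xi_v$ with $N_v\oplus N_v$, in such a way that $V_v=\{0\}\oplus N_v$ and
\[
d\phi_t(J(0),J'(0))=(J(t),J'(t)).
\]
In \eqref{e:Anosov} we use the norm $|(x,y)|^2=|x|^2+|y|^2$ on $\Xi$; by compactness, the choice of norm only affects $c$. The flow preserves the symplectic form
\[
\omega\big((x_1,y_1),(x_2,y_2)\big)=\langle y_1,x_2\rangle-\langle x_1,y_2\rangle
\]
on $\Xi$. An \emph{invariant Lagrangian bundle} is a continuous $d\phi_t$-invariant subbundle $L\subset\Xi$ of rank $n$ on which $\omega$ vanishes.

\begin{lemma}\label{l:Lagrangian}
On an Anosov Riemannian manifold, $\Es$ and $\Eu$ are invariant Lagrangian bundles, and $\Xi=\Es\oplus\Eu$.
\end{lemma}

\begin{proof}
The forms $\lambda$ and $\omega$ are bounded and invariant, so by \eqref{e:Anosov} they vanish on $\Es$ and on $\Eu$. Thus $\Es_v$ and $\Eu_v$ are complementary isotropic subspaces of $\Xi_v$, and both have dimension $n$. If $\xi=\xi^s+\xi^u\in\Es\oplus\Eu$ is a limit of vectors of $\Es$, then $|d\phi_t\xi|\leq ce^{-t/c}|\xi|$ for $t\geq0$. Hence $d\phi_t\xi^u$ stays bounded as $t\to\infty$, and $|\xi^u|\leq ce^{-t/c}|d\phi_t\xi^u|\to0$. So $\Es$ is closed in $\Xi$ and, having constant rank, is continuous. Reversing time gives the same for $\Eu$.
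\end{proof}

\subsection{Averages of derivatives}
We say that a continuous function $f:SM\to\CC$ is \emph{$C^1$ along the flow} if $Xf:=\frac{d}{dt}\big|_{t=0}f\circ\phi_t$ exists and is continuous on $SM$.

\begin{lemma}\label{l:average}
If $f$ is $C^1$ along the flow, then $\int_{SM}Xf\,\mu=0$. If moreover $f$ has no zeros, then $\int_{SM}(Xf/f)\,\mu=0$.
\end{lemma}

\begin{proof}
By the invariance of $\mu$,
\[
\int_{SM}Xf\,\mu=\int_0^1\!\int_{SM}(Xf)\circ\phi_t\,\mu\,dt=\int_{SM}(f\circ\phi_1-f)\,\mu=0.
\]
If $f$ has no zeros, choose a smooth function $h$ with $|h/f-1|<1$. The principal logarithm $u=\log(h/f)$ is $C^1$ along the flow, and $Xf/f=\beta(X)-Xu$, where $\beta=dh/h$ is a smooth closed 1-form. The term $Xu$ has zero average by the first part. So does $\beta(X)$, by Stokes' theorem, since
\[
\beta(X)\,\mu=\beta\wedge\iota_X\mu=\beta\wedge(d\lambda)^n=-d\big(\beta\wedge\lambda\wedge(d\lambda)^{n-1}\big).
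\qedhere
\]
\end{proof}

\subsection{Two classical theorems}\label{ss:classical}
The manifold $(M,g)$ is \emph{without conjugate points} if $V\cap d\phi_t(V)=\{0\}$ for all $t\neq0$, that is, if no non-zero normal Jacobi field vanishes twice. In this case, the \emph{Hadamard--Cartan theorem} \cite[Ch.~7, Sec.~3]{dC92} says that $\exp_q:T_q\tM\to\tM$ is a diffeomorphism for each point $q$ of the universal cover $\tM$. Consequently, any two points of $\tM$ are joined by a unique geodesic $[0,1]\to\tM$, which is minimizing and depends smoothly on the two points. In particular, every non-constant geodesic $\R\to\tM$ is injective and has closed image.

\emph{Cartan's theorem} \cite[Prop.~6.28]{Lee18} says that, on any closed connected Riemannian manifold, each homotopy class of non-contractible loops contains a closed geodesic that minimizes the length in the class.

\section{Invariant Lagrangian bundles}\label{s:Lagrangian}

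In this section, $(M,g)$ is a closed Riemannian manifold of sectional curvature at least $-1$, so that $R\geq-I$, and $L$ is an invariant Lagrangian bundle. Hyperbolicity plays no role.

\subsection{The Cayley transform}\label{ss:Cayley}
Let $(x_j,y_j)$, $j=1,\dots,n$, be an orthonormal basis of $L_v$. Since $\omega$ vanishes on $L_v$, the Hermitian product of $N_v\otimes\CC$ satisfies
\[
\langle y_j\pm ix_j,\,y_k\pm ix_k\rangle=\langle x_j,x_k\rangle+\langle y_j,y_k\rangle=\delta_{jk}.
\]
Both $(y_j-ix_j)$ and $(y_j+ix_j)$ are thus unitary bases, and there is a unique unitary operator $W_v$ on $N_v\otimes\CC$ such that
\[
W_v(y-ix)=y+ix,\qquad\forall(x,y)\in L_v.
\]
It depends continuously on $v$, and so do the Hermitian operators
\[
C:=W+W^*,
\qquad
H:=\tfrac12(W+I)^*(W+I)+\tfrac12(W-I)^*R\,(W-I).
\]
Since $(W\pm I)^*(W\pm I)=2I\pm C$ and $R\geq-I$, we have
\begin{align}\label{e:H_geq_C}
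H\geq C.
\end{align}

\begin{lemma}\label{l:Riccati}
Along each orbit of the geodesic flow, $W$ is smooth and $W'=iWH$.
\end{lemma}

\begin{proof}
As $L$ is invariant, there is an $n\times n$ matrix solution of $Y''+RY=0$ such that, along the orbit,
\begin{align}\label{e:Y}
L_{\phi_t(v)}=\big\{(Y(t)x,Y'(t)x)\ \big|\ x\in\R^n\big\}.
\end{align}
The columns of $Q:=Y'-iY$ span $\CC^n$ by the above, and $WQ=Y'+iY$. Hence $W$ is smooth, $(W+I)Q=2Y'$, and $(W-I)Q=2iY$. Differentiating $WQ=Y'+iY$, we find
\[
W'Q=i(W+I)Y'+(W-I)RY=\tfrac i2\big((W+I)^2-(W-I)R\,(W-I)\big)Q.
\]
The right-hand side equals $iWHQ$, because $W\pm I=\pm W(W\pm I)^*$.
\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{t:estimate}
Every $(x,y)\in L$ satisfies $|y|\leq|x|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:Riccati}, the functions $\tr(W^m)$, $m\in\Z$, and $\det W$ are $C^1$ along the flow, with
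\[
X\tr(W^m)=im\tr(W^mH),
\qquad
\frac{X\det W}{\det W}=i\tr H.
\]
Lemma~\ref{l:average}, applied to $\tr(W^m)$ for $m\neq0$ and to $\det W$ for $m=0$, gives
\[
\int_{SM}\tr(W^mH)\,\mu=0,\qquad\forall m\in\Z.
\]
Since $C=W+W^{-1}$, it follows that $\int_{SM}\tr(\psi(C)H)\,\mu=0$ for every polynomial $\psi$. As $C$ is Hermitian with spectrum in $[-2,2]$, uniform approximation extends this identity to every continuous $\psi:[-2,2]\to\R$.

Take $\psi(s)=\max\{s,0\}$. The operators $\psi(C)$ and $H-C$ are positive semidefinite, the latter by \eqref{e:H_geq_C}, and so their product has non-negative trace. Therefore
\[
0=\int_{SM}\tr\big(\psi(C)H\big)\,\mu\geq\int_{SM}\tr\big(\psi(C)C\big)\,\mu=\int_{SM}\tr\big(\psi(C)^2\big)\,\mu.
\]
The last integrand is continuous and non-negative, so it vanishes identically. This means that $C\leq0$ at every point of $SM$. For $(x,y)\in L$, we conclude that
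\[
0\geq\langle C(y-ix),y-ix\rangle=2\,\mathrm{Re}\,\langle y+ix,y-ix\rangle=2\big(|y|^2-|x|^2\big).
\qedhere
\]
\end{proof}

\section{Geodesics of Anosov Riemannian manifolds}\label{s:Anosov}

From now on, $(M,g)$ is Anosov. Multiplying $g$ by a constant affects neither this hypothesis nor the conclusions of Theorem~\ref{mt:Klingenberg}, so we assume that the sectional curvature is at least $-1$. By Lemma~\ref{l:Lagrangian}, Theorem~\ref{t:estimate} applies to both $\Es$ and $\Eu$.

\subsection{Jacobi fields on long segments}
Theorem~\ref{t:estimate} turns \eqref{e:Anosov}, which concerns the pair $(J,J')$, into a statement about $J$ alone.

\begin{lemma}\label{l:long}
For each $\epsilon\in(0,1)$ there is $T>0$ such that every normal Jacobi field along a unit speed geodesic satisfies
\[
|J(0)|\leq\epsilon\big(|J(a)|+|J(b)|\big),\qquad\forall a\leq-T,\ b\geq T.
\]
\end{lemma}

\begin{proof}
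Write $J=J^s+J^u$ according to the splitting $\Xi=\Es\oplus\Eu$, and choose $T$ with $\sqrt2\,ce^{-T/c}\leq\epsilon/2$. By \eqref{e:Anosov} and Theorem~\ref{t:estimate},
\[
|J^s(t+r)|\leq\tfrac\epsilon2|J^s(t)|,
\qquad
|J^u(t-r)|\leq\tfrac\epsilon2|J^u(t)|,
\qquad\forall t\in\R,\ r\geq T.
\]
Setting $A:=|J^s(a)|+|J^u(b)|$, we get $|J(0)|\leq\epsilon A/2$ and
\[
A\leq|J(a)|+|J(b)|+|J^u(a)|+|J^s(b)|\leq|J(a)|+|J(b)|+A/2.
\]
These two inequalities give the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{mt:Klingenberg}}
We start with assertion (iii), on which the other two depend.\vspace{10pt}

\noindent\textbf{Theorem~\ref{mt:Klingenberg}(iii).} \emph{An Anosov Riemannian manifold is without conjugate points.}

\begin{proof}
Fix a unit speed geodesic, and let $Y$ be as in \eqref{e:Y} for $L=\Es$. By Theorem~\ref{t:estimate}, $Y(t)$ is invertible for all $t$. The matrix $U:=Y'Y^{-1}$ satisfies $U'=-U^2-R$, and is symmetric because its graph $\Es$ is Lagrangian. For a normal Jacobi field $J$, set $Z:=J'-UJ$. Then $Z'=-UZ$, and so
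\[
\langle Z,J\rangle'=\langle Z,J'-UJ\rangle=|Z|^2.
\]
If $J(a)=J(b)=0$ with $a<b$, integration shows that $Z$ vanishes on $[a,b]$. Hence $J'(a)=Z(a)=0$, and $J\equiv0$.
\end{proof}

\noindent\textbf{Theorem~\ref{mt:Klingenberg}(i).} \emph{All closed geodesics of an Anosov Riemannian manifold are non-contractible.}

\begin{proof}
A contractible closed geodesic would lift to a non-constant periodic geodesic of $\tM$. By (iii) and the Hadamard--Cartan theorem, there is no such geodesic.
\end{proof}

\noindent\textbf{Theorem~\ref{mt:Klingenberg}(ii).} \emph{An Anosov Riemannian manifold has exactly one closed geodesic, up to translation of the parameter, in each homotopy class of non-contractible loops. This geodesic minimizes the length, and hence the energy, in its class.}

\begin{proof}
Cartan's theorem provides a minimizing closed geodesic, so only uniqueness is at stake. Let $\gamma_0$ and $\gamma_1$ be homotopic closed geodesics. A smooth homotopy between them lifts to a map $F:[0,1]\times\R\to\tM$ such that $F(s,t+1)=\alpha(F(s,t))$ for a deck transformation $\alpha$. We set $\tg_j:=F(j,\cdot)$. As $\alpha$ is an isometry, $D:=\sup|\partial_sF|$ is finite. It is enough to prove that
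\begin{align}\label{e:claim}
\tg_0(0)\in\tg_1(\R).
\end{align}
Indeed, if $\tg_0(0)=\tg_1(\tau)$, applying $\alpha$ gives $\tg_0(1)=\tg_1(\tau+1)$, and the uniqueness of the geodesic joining two points of $\tM$ yields $\tg_0=\tg_1(\tau+\cdot)$.

Fix $\epsilon\in(0,1)$, and let $T$ be given by Lemma~\ref{l:long}. Set $r:=(T+D)/|\dot\gamma_0|$ and $q_\pm(s):=F(s,\pm r)$. The points $q_\pm(0)=\tg_0(\pm r)$ are at distance $2T+2D$ from each other and $|q_\pm'|\leq D$, so $q_-(s)\neq q_+(s)$ for all $s\in[0,1]$. Let $w(s)$ be the initial unit vector of the geodesic from $q_-(s)$ to $q_+(s)$, and define
\begin{gather*}
t_-(s):=-T-D+\int_0^s\langle q_-',w\rangle,
\qquad
t_+(s):=t_-(s)+d\big(q_-(s),q_+(s)\big),\\
\sigma_s(t):=\exp_{q_-(s)}\big((t-t_-(s))\,w(s)\big).
\end{gather*}
The $\sigma_s$ form a smooth family of unit speed geodesics, with
\[
\sigma_s(t_\pm(s))=q_\pm(s),
\qquad
\sigma_0(0)=\tg_0(0),
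\qquad
\sigma_1(\R)=\tg_1(\R).
\]
Consider the Jacobi fields $J_s:=\partial_s\sigma_s$. Differentiating the first identity gives
\begin{align}\label{e:ends}
J_s(t_\pm(s))+t_\pm'(s)\,\dot\sigma_s(t_\pm(s))=q_\pm'(s).
\end{align}
By our choice of $t_-$, the product $\langle J_s,\dot\sigma_s\rangle$ vanishes at $t=t_-(s)$. Its $t$-derivative is $\frac12\partial_s|\dot\sigma_s|^2=0$, so $J_s$ is a normal Jacobi field. The two terms on the left of \eqref{e:ends} are therefore orthogonal, and
\[
|J_s(t_\pm(s))|\leq D,\qquad|t_\pm'(s)|\leq D.
\]
Since $t_\pm(0)=\pm(T+D)$, we have $t_-(s)\leq-T$ and $t_+(s)\geq T$. Lemma~\ref{l:long} now gives $|J_s(0)|\leq2D\epsilon$. Thus the path $s\mapsto\sigma_s(0)$, which joins $\tg_0(0)$ to the closed set $\tg_1(\R)$, has length at most $2D\epsilon$. Letting $\epsilon\to0$ proves \eqref{e:claim}.
\end{proof}

\end{document}
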